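\documentclass{llncs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\cub}{\mathrm{cub}}
\begin{document}
\pagestyle{headings}
\mainmatter
\title{NP-Completeness of the Dimension of Interval Orders and Its Consequences for Boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Dimension of Interval Orders and Boxicity}
\institute{}
\maketitle

\begin{abstract}
The dimension of a partial order is the least number of linear orders whose intersection it is. Boxicity, the least number of interval graphs whose intersection is a given graph, is its counterpart for graphs. Testing whether the dimension is at most $t$ has been known since 1982 to be NP-complete for each $t\ge 3$. For interval orders, the orders defined by intervals on a line, the complexity of this test has remained open. We prove that it is NP-complete for every fixed $t\ge 3$, and that under the Exponential Time Hypothesis it cannot be done in $2^{o(n)}$ time, where $n$ is the number of elements. It follows that testing whether the boxicity is at most $t$ is NP-complete for co-bipartite graphs that consist of an interval graph and a perfect matching. In contrast, boxicity is known to be computable in polynomial time for co-bipartite circular arc graphs. We also give a $(4+\frac{3}{k})$-factor approximation algorithm for the dimension $k$ of an interval order. It takes $2^{(\log n)^{O(k)}}$ time, which is quasi-polynomial for fixed $k$ and $2^{n^{o(1)}}$ on every input.
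\end{abstract}

\section{Introduction}\label{intro}
\textbf{Boxicity: }
The boxicity $\bx(G)$ of a graph $G$, introduced by Roberts \cite{Rob}, is the least $k$ for which $G$ is an intersection graph of axis parallel boxes in $\mathbb{R}^k$. If the boxes have to be unit cubes, we get the cubicity $\cub(G)$. The dimension of a partial order $P$, introduced by Dushnik and Miller \cite{DM}, is the least number of linear extensions whose intersection is $P$. Such a set of extensions is called a realizer. The two parameters are closely related \cite{ABhC,Yan}, and both are hard to compute. Yannakakis \cite{Yan} showed that testing either of them against a fixed bound $t\ge3$ is NP-complete, and Kratochv\'{\i}l \cite{Kra} extended this to boxicity two. Unless $NP=ZPP$, neither can be approximated within a factor of $n^{1-\epsilon}$ in polynomial time \cite{CLN}.

It is therefore natural to ask whether a geometric model of the input helps. Sometimes it does. Adiga, Babu and Chandran \cite{ABC} compute the boxicity of co-bipartite circular arc graphs in polynomial time, and use this to approximate the boxicity $k$ of any circular arc graph within a factor of $2+\frac1k$. Recently, Blake et al.\ \cite{BHMST} obtained a constant factor approximation for the dimension of orders with planar diagrams.

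The exact algorithm of \cite{ABC} concerns two cliques of arcs, which can meet on either of two sides of the circle. The edges between the cliques thus form a union of two chain graphs, that is, of two bipartite graphs with nested neighborhoods. Suppose that one of the two chain graphs is replaced by a matching. We shall see that the resulting boxicity problem contains an old question about partial orders.

\smallskip\noindent
\textbf{Interval Orders: }
A family of intervals on the real line is partially ordered by the relation ``lies entirely to the left of''. The orders obtained in this way are the interval orders. Their incomparability graphs are the interval graphs.

Their dimension has been studied since the 1970s. It is at most three when all intervals have the same length \cite{Rab}, but Bogart, Rabinovitch and Trotter \cite{BRT} showed that it is unbounded in general. F\"uredi, Hajnal, R\"odl and Trotter \cite{FHRT} found that its maximum over interval orders of height $h$ is $\log\log h+(\frac12+o(1))\log\log\log h$. Kierstead and Trotter \cite{KT} proved that every interval order of large enough dimension contains any prescribed interval order.

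Much less is known about computing it. Dimension at most two can be tested in linear time for all orders \cite{MS}. NP-completeness is known for $N$-free orders \cite{KP} and for orders of height two \cite{FMP,Yan}. Felsner, Musta\c{t}\u{a} and Pergel \cite[Problem (b)]{FMP} list it as an open problem whether, for fixed $t\ge3$, it is NP-complete to decide if an interval order has dimension at most $t$. To our knowledge, no hardness result was available even with $t$ as part of the input. We settle the problem for all $t$.

\smallskip\noindent
\textbf{We prove the following:}
\begin{enumerate}
\item[(a)] For every fixed $t\ge3$, it is NP-complete to decide whether an interval order has dimension at most $t$. Under the Exponential Time Hypothesis (ETH), there is no $2^{o(n)}$ time algorithm for orders with $n$ elements (Theorem~\ref{thMain}).
\item[(b)] For every fixed $t\ge3$, it is NP-complete to decide whether the boxicity, or the cubicity, is at most $t$ for a co-bipartite graph given as an interval graph together with a perfect matching (Theorem~\ref{thBox}).
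\item[(c)] For an interval order of dimension $k$, a realizer of size at most $4k+3$ can be found in $2^{(\log n)^{O(k)}}$ time, which is always $2^{n^{o(1)}}$ (Theorem~\ref{thApprox}). So, under ETH, (a) cannot be strengthened to NP-hardness of approximation within an arbitrary constant factor.
\end{enumerate}
A reduction needs a gadget that leaves almost no freedom to a realizer of size $t$. Such a gadget is hard to write down, because the smallest interval orders of dimension greater than $t$ have doubly exponential size \cite{FHRT}. We obtain it from a minimal counterexample, an idea familiar from the signal senders of Ramsey theory \cite{BEL}. This gives the following structural fact.
\begin{enumerate}
\item[(d)] For every $t\ge 2$ there is a family of intervals with a member $X$ that sticks out to the right of all the others, such that $X$ can be placed on the protruding part in one of the $t$ linear extensions but never in two (Lemma~\ref{lmGadget}).
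\end{enumerate}
The index of that one extension serves as a color.

\section{Preliminaries}
\subsection{Notations}
We write $[t]=\{1,\dots,t\}$, and logarithms are to the base $2$. A \emph{family} is a finite set of closed intervals of positive length, all of whose end points are distinct. The end points of $I$ are $l(I)<r(I)$. We write $I\prec J$ if $r(I)<l(J)$, and $I\preceq J$ if $I\prec J$ or $I=J$. The dimension of this order on a family $\F$ is denoted by $\dim(\F)$. Every interval order arises from a family, and one can be computed from the order in polynomial time.

An ordered pair $(I,J)$ is a \emph{crossing pair} if $l(I)<l(J)<r(I)<r(J)$. Two members of a family are disjoint, or are nested, or form a crossing pair.

\subsection{Describing Linear Extensions by Choice Functions}
A \emph{choice function} on $\F$ assigns to every $I\in\F$ a point $f(I)\in I$. The following description of the dimension is well known (see \cite{KT}).
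\begin{lemma}\label{lmChoice}
$\dim(\F)\le t$ if and only if there are choice functions $f_1,\dots,f_t$ such that, for every ordered pair $(I,J)$ of distinct intersecting members of $\F$, some $i$ satisfies $f_i(I)>f_i(J)$. Sorting $\F$ by each of these functions, with ties broken arbitrarily, gives a realizer.
\end{lemma}
A choice function $f$ \emph{reverses} a crossing pair $(I,J)$ if $f(I)>f(J)$. Note that both $f(I)$ and $f(J)$ then lie in $I\cap J$. It is convenient to have a notion in which only crossing pairs have to be checked.
\begin{definition}[$t$-Scheme]
A $t$-scheme of $\F$ is a sequence $f_1,\dots,f_t$ of choice functions such that:
\begin{enumerate}
\item[(S1)] for every $I\in\F$, both $l(I)$ and $r(I)$ occur among $f_1(I),\dots,f_t(I)$;
\item[(S2)] every crossing pair is reversed by some $f_i$.
\end{enumerate}
\end{definition}
A $t$-scheme remains one if we permute its indices or restrict it to a subfamily. Schemes are also carried to schemes by increasing bijections of $\mathbb{R}$ and by reflections.
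\begin{lemma}\label{lmPad}
From a family $\F$ we can compute in polynomial time a family $\F^+$ with $3|\F|$ members, such that $\dim(\F^+)\le t$ if and only if $\F$ has a $t$-scheme.
\end{lemma}
The next lemma is a form of the shift graph bound of \cite{BRT,FHRT}.
\begin{lemma}\label{lmUnb}
For every $t$ there is a family that has no $t$-scheme.
\end{lemma}
Proofs of these three lemmas are given in Appendix \ref{app}.

\section{Forcing an Interval to Single Out One Linear Extension}\label{secGadget}
\begin{lemma}\label{lmGadget}
For every $t\ge2$ there is a family $\Gamma$ with a member $X$ such that:
\begin{enumerate}
\item $r(X)=1$, and all other end points of $\Gamma$, including $l(X)$, lie in $(-4,-3)$;
\item $\Gamma$ has a $t$-scheme;
\item in every $t$-scheme of $\Gamma$, exactly one index $i$ satisfies $f_i(X)\ge-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lmUnb}, there is a family $\F$ with no $t$-scheme and with as few members as possible. Let $Z$ be its member with the largest left end point, and let $\F'=\F\setminus\{Z\}$. By minimality, $\F'$ has a $t$-scheme.

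Let $e_1<\dots<e_k$ be the right end points of members of $\F'$ that are larger than $l(Z)$. Fix a number $M$ larger than all end points of $\F$, and put $e_{k+1}=M$. Put $c_0=l(Z)$, and choose $c_j\in(e_j,e_{j+1})$ for $1\le j\le k$. For $0\le j\le k$, define
\[
X_j=[c_j,M],\qquad \F_j=\F'\cup\{X_j\}.
\]
All left end points of $\F'$ are smaller than $c_0$. Hence the crossing pairs of $\F_j$ that involve $X_j$ are exactly the pairs $(Y,X_j)$ with $r(Y)\in\{e_{j+1},\dots,e_k\}$.

The family $\F_k$ has a $t$-scheme, since $X_k$ is in no crossing pair and $t\ge2$. We claim that $\F_0$ has none. Otherwise, take a $t$-scheme of $\F_0$ and put $f_i(Z)=\min(f_i(X_0),r(Z))$ for all $i$. Then $Z$ satisfies (S1). Every crossing pair of $\F$ that involves $Z$ has the form $(Y,Z)$, and for such a pair, $(Y,X_0)$ is also a crossing pair. As $f_i(Z)\le f_i(X_0)$, a function that reverses $(Y,X_0)$ reverses $(Y,Z)$. So $\F$ would have a $t$-scheme, which proves the claim.

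Let $j$ be least such that $\F_j$ has a $t$-scheme. Then $j\ge1$. We show that in every $t$-scheme $f_1,\dots,f_t$ of $\F_j$, at most one index $i$ satisfies $f_i(X_j)>e_k$.

Suppose that two indices do. Let $Y\in\F'$ be the interval with $r(Y)=e_j$. By (S1), there is an index $z$ with $f_z(Y)=e_j$. At least one of our two indices, say $a$, differs from $z$. Keep all values on $\F'$, and define
\[
f_z(X_{j-1})=c_{j-1},\qquad f_a(X_{j-1})=M,\qquad f_i(X_{j-1})=f_i(X_j)\ \text{ for } i\ne a,z.
\]
These points lie in $X_{j-1}$, and (S1) holds. The pair $(Y,X_{j-1})$ is reversed by $f_z$, since $e_j>c_{j-1}$. Any other crossing pair $(Y',X_{j-1})$ comes from a crossing pair $(Y',X_j)$, which is reversed by some $f_i$. Then $f_i(X_j)<f_i(Y')\le e_k$, so $i\ne a$. Therefore $f_i(X_{j-1})\le f_i(X_j)$, and $f_i$ reverses $(Y',X_{j-1})$. We have obtained a $t$-scheme of $\F_{j-1}$, contradicting the choice of $j$.

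Finally, apply an increasing bijection of $\mathbb{R}$ that sends $M$ to $1$ and all other end points of $\F_j$ into $(-4,-3)$. Let $\Gamma$ and $X$ be the images of $\F_j$ and $X_j$. Statements 1 and 2 hold. Since $e_k$ is sent to a point below $-3$, at most one index satisfies $f_i(X)\ge-3$. By (S1), at least one does.
\qed
\end{proof}
The family $\Gamma$ depends only on $t$. We may take its end points to be rational, and for fixed $t$ it can be found by a finite search. By (S1), the index in statement 3 has $f_i(X)=1$. By permuting the indices, we can make it any prescribed element of $[t]$.

\section{NP-Completeness of the Dimension of Interval Orders}\label{secHard}
Throughout this section, $t\ge3$ is fixed. We reduce from $t$-coloring, restricted to graphs of the following form.
\begin{definition}[Two-Sided Graph]
A two-sided graph is a graph on the vertex set $[n]$, together with an integer $s$ that divides the vertices into the \emph{sides} $\{1,\dots,s\}$ and $\{s+1,\dots,n\}$. Each side must induce a disjoint union of cliques, and each of these cliques must consist of consecutive integers. The edges between the sides are arbitrary.
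\end{definition}
\begin{lemma}\label{lmTwo}
From a graph $K$ we can compute in polynomial time a two-sided graph $G$ with $O(|V(K)|+|E(K)|)$ vertices and edges, such that $G$ is $t$-colorable if and only if $K$ is.
\end{lemma}
\begin{proof}
For each edge $e=xy$ of $K$, put two adjacent vertices $x_e,y_e$ on the first side. For each vertex $x$ of $K$, put a clique $Q_x$ of size $t-1$ on the second side, and join all of $Q_x$ to every vertex $x_e$. Number the vertices clique by clique.

In a $t$-coloring of $G$, the clique $Q_x$ misses exactly one color, and every $x_e$ has this color. Giving it to $x$ yields a proper coloring of $K$. Conversely, from a $t$-coloring of $K$, give every $x_e$ the color of $x$ and use the other colors on $Q_x$.
\qed
\end{proof}

\subsection*{The Reduction}
Let $\Gamma$ and $X$ be as in Lemma \ref{lmGadget}, and let $\Gamma^*$ and $X^*$ be their images under $x\mapsto-x$. Thus $l(X^*)=-1$, and all other end points of $\Gamma^*$ lie in $(3,4)$. Algorithm \ref{algRed} represents a vertex by copies of $\Gamma$ and $\Gamma^*$ that face each other. It represents an edge by a single interval.

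\begin{algorithm}
\LinesNumbered
\SetAlgoNoLine
\DontPrintSemicolon
\caption{Construct a family of intervals from a two-sided graph}
\label{algRed}
\KwIn{A two-sided graph $G$ on $[n]$}
\KwOut{A family $\F_G$ that has a $t$-scheme if and only if $G$ is $t$-colorable}
\For{each vertex $v\in[n]$}{
Let $\Gamma_v,X_v,\Gamma^*_v,X^*_v$ be the translates of $\Gamma,X,\Gamma^*,X^*$ by $10v$\;}
\For{each edge $uv$ of $G$ with $u<v$}{
Let $Z_{uv}=\bigl[\,10u-1-\frac{v}{n+1},\ 10v+2-\frac{u}{n+1}\,\bigr]$\;}
Output the family $\F_G$ formed by all $\Gamma_v$, all $\Gamma_v^*$ and all $Z_{uv}$\;
\end{algorithm}

\noindent\textbf{Proof of correctness: }
We have
\[
l(Z_{uv})\in(10u-2,\,10u-1),\qquad r(Z_{uv})\in(10v+1,\,10v+2),
\]
and all end points of $\F_G$ are distinct. We first list the crossing pairs.
\begin{lemma}\label{lmPairs}
Apart from those inside a single $\Gamma_v$ or $\Gamma_v^*$, the crossing pairs of $\F_G$ are:
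\begin{enumerate}
\item $(X_v,X_v^*)$, for each vertex $v$;
\item $(X_u,Z_{uv})$ and $(Z_{uv},X_v^*)$, for each edge $uv$ with $u<v$;
\item $(Z_{uv},Z_{u'v'})$, for each two edges with $u<u'\le v<v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
All members of $\Gamma_v\cup\Gamma_v^*$ lie in $(10v-4,10v+4)$, so those of different vertices are disjoint. The only members of $\Gamma_v$ and $\Gamma_v^*$ that meet each other are $X_v$ and $X_v^*$.

The interval $Z_{uv}$ contains all members of $\Gamma_w^*$ for $u\le w<v$, and all members of $\Gamma_w$ for $u<w\le v$. Among the remaining members of these families, it meets only $X_u$ and $X_v^*$, and it crosses both.

If two edges have the same smaller end $u$, then the interval that ends later also starts earlier. If they have the same larger end $v$, then the interval that starts earlier also ends later. In both cases the intervals are nested. For all other pairs of edges, the statement follows from the positions of the end points.
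\qed
\end{proof}

\begin{lemma}\label{lmSound}
If $\F_G$ has a $t$-scheme, then $G$ is $t$-colorable.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_t$ be a $t$-scheme. Apply Lemma \ref{lmGadget} to its restrictions to $\Gamma_v$ and, after reflection, to $\Gamma_v^*$. There is a unique index $c(v)$ with $f_{c(v)}(X_v)\ge10v-3$, and a unique index $c^*(v)$ with $f_{c^*(v)}(X_v^*)\le10v+3$. Some $f_i$ reverses $(X_v,X_v^*)$, and then $f_i(X_v)$ and $f_i(X_v^*)$ both lie in $[10v-1,10v+1]$. Hence $c(v)=i=c^*(v)$.

Let $uv$ be an edge with $u<v$. Some $f_i$ reverses $(X_u,Z_{uv})$. Both of its values on this pair lie in $X_u\cap Z_{uv}\subseteq[10u-2,10u+1]$. So $i=c(u)$, and
\[
f_{c(u)}(Z_{uv})\le10u+1.
\]
Some $f_j$ reverses $(Z_{uv},X_v^*)$. Both of its values on this pair lie in $[10v-1,10v+2]$. So $j=c^*(v)=c(v)$, and
\[
f_{c(v)}(Z_{uv})\ge10v-1.
\]
Since $10u+1<10v-1$, we get $c(u)\ne c(v)$. Thus $c$ is a proper $t$-coloring.
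\qed
\end{proof}

\begin{lemma}\label{lmComplete}
If $G$ is $t$-colorable, then $\F_G$ has a $t$-scheme.
\end{lemma}
\begin{proof}
Let $c:[n]\to[t]$ be a proper coloring. On $\Gamma_v$, take a $t$-scheme with $f_{c(v)}(X_v)=10v+1$. On $\Gamma_v^*$, take one with $f_{c(v)}(X_v^*)=10v-1$. For an edge $uv$ with $u<v$, put
\[
f_{c(u)}(Z_{uv})=l(Z_{uv}),\qquad f_{c(v)}(Z_{uv})=r(Z_{uv}).
\]
This is consistent because $c(u)\ne c(v)$. For every other index $i$, put
\[
f_i(Z_{uv})=
\begin{cases}
r(Z_{uv}) & \text{if } v\le s,\\
l(Z_{uv}) & \text{if } u>s,\\
10s+5-u/n & \text{if } u\le s<v.
\end{cases}
\]
In the last case $l(Z_{uv})<10s$ and $r(Z_{uv})>10s+10$, so the chosen point lies in $Z_{uv}$.

Condition (S1) holds. For (S2) we go through Lemma \ref{lmPairs}. The pair $(X_v,X_v^*)$ is reversed by $f_{c(v)}$. The pairs $(X_u,Z_{uv})$ and $(Z_{uv},X_v^*)$ are reversed by $f_{c(u)}$ and $f_{c(v)}$ respectively. It remains to consider $Z=Z_{uv}$ and $Z'=Z_{u'v'}$ with $u<u'\le v<v'$.

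\textbf{Case (i)} $v\le s$. The vertices $u$ and $v$ are in one clique of the first side. This clique consists of consecutive integers, so it contains $u'$. Hence $i=c(u')$ differs from $c(u)$, and $f_i(Z)=r(Z)>l(Z')=f_i(Z')$.

\textbf{Case (ii)} $u'>s$. Now $u'$, $v$ and $v'$ are in one clique of the second side. Hence $i=c(v)$ differs from $c(v')$, and $f_i(Z)=r(Z)>l(Z')=f_i(Z')$.

\textbf{Case (iii)} $u'\le s<v$. Both edges join the two sides. Since $t\ge3$, there is an index $i\notin\{c(u),c(v')\}$. Then $f_i(Z)$ is $r(Z)$ or $10s+5-u/n$, while $f_i(Z')$ is $l(Z')$ or $10s+5-u'/n$. Therefore
\[
f_i(Z)\ge10s+5-u/n>10s+5-u'/n\ge f_i(Z').
\]
So $(Z,Z')$ is reversed in every case.
\qed
\end{proof}

\begin{theorem}\label{thMain}
For every fixed $t\ge3$, it is NP-complete to decide whether an interval order has dimension at most $t$. Unless ETH fails, this cannot be decided in $2^{o(n)}$ time for orders with $n$ elements.
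\end{theorem}
\begin{proof}
The problem is in NP, since a realizer can be checked in polynomial time. Given a graph $K$, construct $G$ by Lemma \ref{lmTwo}, then $\F_G$ by Algorithm \ref{algRed}, and then $\F_G^+$ by Lemma \ref{lmPad}. This takes polynomial time. By Lemmas \ref{lmPad}, \ref{lmTwo}, \ref{lmSound} and \ref{lmComplete}, we have $\dim(\F_G^+)\le t$ if and only if $K$ is $t$-colorable. As $t$-coloring is NP-complete, so is our problem.

Under ETH, $3$-coloring cannot be solved in time $2^{o(|V(K)|+|E(K)|)}$ \cite{IPZ}. Adding $t-3$ universal vertices gives the same bound for $t$-coloring. Since $|\Gamma|$ is a constant, $\F_G^+$ has $O(|V(K)|+|E(K)|)$ members, and the second statement follows.
\qed
\end{proof}

\section{Boxicity of an Interval Graph with a Matching Added}\label{secBox}
For a family $\F$, let $G(\F)$ be the graph with two cliques $A=\{a_I:I\in\F\}$ and $B=\{b_I:I\in\F\}$, in which $a_I$ is adjacent to $b_J$ if and only if $I\preceq J$. The edges $a_Ib_I$ form a perfect matching. Deleting them leaves an interval graph: for a large number $T$, represent $a_I$ by $[r(I),T]$ and $b_J$ by $[-T,l(J)]$.

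The following lemma is an instance of the standard correspondence between orders and co-bipartite graphs \cite{ABhC,Yan}.
\begin{lemma}\label{lmBox}
If $|\F|\ge2$, then $\bx(G(\F))=\cub(G(\F))=\dim(\F)$.
\end{lemma}
\begin{proof}
Let $n=|\F|$. Given a linear extension, let $p(I)\in[n]$ be the position of $I$ in it. Assign $[p(I),p(I)+n]$ to $a_I$ and $[p(J)-n,p(J)]$ to $b_J$. These intervals have equal length, $A$ and $B$ are cliques, and $a_I$ meets $b_J$ if and only if $p(I)\le p(J)$. Doing this for each extension in a realizer gives $\bx(G(\F))\le\cub(G(\F))\le\dim(\F)$.

Conversely, consider one coordinate of a box representation of $G(\F)$, and identify the vertices with their intervals. The intervals of $A$ have a common point $\alpha$, and those of $B$ have a common point $\beta$. After a reflection we may assume $\alpha\ge\beta$. Then $a_I$ meets $b_J$ if and only if $l(a_I)\le r(b_J)$. Put $g(J)=\max\{l(a_I):I\preceq J\}$. Then $g(J)\le r(b_J)$, and $I\preceq J$ implies $g(I)\le g(J)$. Sorting $\F$ by $g$, with ties broken by left end points, therefore gives a linear extension. If $a_I$ misses $b_J$ in this coordinate, then $g(I)\ge l(a_I)>r(b_J)\ge g(J)$, so $J$ precedes $I$.

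Whenever $I\not\preceq J$, some coordinate separates $a_I$ from $b_J$. So the extensions obtained from all the coordinates form a realizer.
\qed
\end{proof}
Theorem \ref{thMain} and Lemma \ref{lmBox} give the next theorem. Membership in NP is clear, since a representation by interval graphs or unit interval graphs can be checked in polynomial time.
\begin{theorem}\label{thBox}
For every fixed $t\ge3$, deciding $\bx(G)\le t$ and deciding $\cub(G)\le t$ are NP-complete for co-bipartite graphs $G$ that are given as the union of an interval graph and a perfect matching.
\end{theorem}
The complement of $G(\F)$ is bipartite, and its edges are the pairs $a_Ib_J$ with $r(I)>l(J)$ and $I\ne J$. It is thus a chain graph with a perfect matching removed. The boxicity of a co-bipartite graph equals the least number of chain subgraphs that cover the edges of its complement \cite{Yan}. Hence:
\begin{corollary}
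For every fixed $t\ge3$, it is NP-complete to decide whether the edges of a chain graph with a perfect matching removed can be covered by $t$ chain subgraphs.
\end{corollary}

\section{Constant Factor Approximation for the Dimension of Interval Orders}\label{secApprox}
The reduction of Section \ref{secHard} works because the constraints at the two ends of a long interval compete for the same $t$ extensions. We now show that the problem becomes much easier if the two ends are given separate extensions. We use the usual dyadic subdivision of the line.

Let $\F$ have $n$ members, and let $L=\lceil\log 2n\rceil$. We may assume that the end points are $\frac12,\frac32,\dots,2n-\frac12$. A \emph{window} is a set $[a2^d,(a+1)2^d)\subseteq[0,2^L)$, where $a$ and $d$ are non-negative integers. Two windows are nested or disjoint, and each point of $[0,2^L)$ lies in $L+1$ windows. Let $N(I)$ be the smallest window containing $I$, and let $m(I)$ be its midpoint. Then $m(I)$ is an integer and $l(I)<m(I)<r(I)$.

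A crossing pair $(I,J)$ is \emph{rising} if $N(I)\subsetneq N(J)$, \emph{falling} if $N(J)\subsetneq N(I)$, and \emph{level} if $N(I)=N(J)$. Every crossing pair is of one of these kinds.
\begin{definition}[$t$-Labeling]
A $t$-labeling of $\F$ assigns to each $I$ windows $W_1(I),\dots,W_t(I)$ with $l(I)\in W_i(I)\subseteq N(I)$, such that for every rising pair $(I,J)$, some $i$ satisfies $W_i(J)\subseteq W_i(I)$.
\end{definition}
\begin{lemma}\label{lmLab1}
If $\dim(\F)\le t$, then $\F$ has a $t$-labeling.
\end{lemma}
\begin{proof}
Take $f_1,\dots,f_t$ from Lemma \ref{lmChoice}, and let $W_i(I)$ be the smallest window containing $[l(I),f_i(I)]$. A rising pair $(I,J)$ is reversed by some $f_i$. Then $[l(J),f_i(J)]\subseteq[l(I),f_i(I)]$, so $W_i(J)\subseteq W_i(I)$.
\qed
\end{proof}
Put $\epsilon=2^{-L-1}$, so that $0<\epsilon\, l(I)<\frac12$ for all $I\in\F$.
\begin{lemma}\label{lmLab2}
From a $t$-labeling we can compute $2t$ choice functions that together reverse all rising pairs.
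\end{lemma}
\begin{proof}
If $W_i(I)=N(I)$, put $g_i(I)=h_i(I)=r(I)$. Otherwise, put
\[
g_i(I)=l(I),\qquad h_i(I)=\sup W_i(I)-\epsilon\, l(I).
\]
In the latter case $W_i(I)$ lies in the left half of $N(I)$, so $l(I)+\frac12\le\sup W_i(I)\le m(I)$. Hence $g_i$ and $h_i$ are choice functions.

Let $(I,J)$ be rising, with $W_i(J)\subseteq W_i(I)$. Since $W_i(I)\subseteq N(I)\subsetneq N(J)$, we have $W_i(J)\ne N(J)$. If $W_i(I)=N(I)$, then $g_i(I)=r(I)>l(J)=g_i(J)$. Otherwise, $\sup W_i(I)\ge\sup W_i(J)$ and $l(I)<l(J)$ give $h_i(I)>h_i(J)$.
\qed
\end{proof}
\begin{lemma}\label{lmDP}
In $2^{O((L+2)^{t+2})}$ time we can find a $t$-labeling of $\F$, or determine that there is none.
\end{lemma}
\begin{proof}
We label the intervals in increasing order of left end points, using dynamic programming. Let $J$ be the next interval, and let $x=l(J)$. Call a labeled interval $I$ \emph{active} if $r(I)>x$. The \emph{trace} of an active interval $I$ is the tuple $(N(I),W'_1,\dots,W'_t)$, where $W'_i=W_i(I)$ if $x\in W_i(I)$ and $W_i'=\emptyset$ otherwise. All windows in a trace contain $x$, so there are at most $(L+2)^{t+1}$ possible traces. The \emph{state} of the partial labeling records which traces occur and, for each of them, the largest right end point of an active interval with that trace. As $n+1\le2^L$, there are at most $2^{(L+2)^{t+2}}$ states.

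The state determines which labels are allowed for $J$. Indeed, $(I,J)$ is a rising pair if and only if $I$ is active and $N(I)\subsetneq N(J)$. To see that this suffices, note that $N(I)$ contains $l(J)$ and so lies in the left half of $N(J)$, which gives $r(I)<r(J)$. Moreover, $W_i(J)\subseteq W_i(I)$ holds if and only if $W_i(J)\subseteq W'_i$, because $x\in W_i(J)$.

The state and the label of $J$ also determine the next state. Let $x'$ be the next left end point. Insert the trace of $J$ with the value $r(J)$, and discard all entries with value smaller than $x'$. Replace each window that misses $x'$ by $\emptyset$, and keep the largest value for each resulting trace. This is correct because a window $W_i(I)$ that contains $x'$ also contains $x$, as $l(I)\le x<x'$.

So it is enough to store one valid partial labeling for each reachable state, and to try the at most $(L+1)^t$ labels at each of the $n$ steps.
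\qed
\end{proof}

\subsection*{Approximation Algorithm}
\begin{algorithm}
\LinesNumbered
\SetAlgoNoLine
\DontPrintSemicolon
\caption{Find a small realizer of an interval order}
\label{algApprox}
\KwIn{A family $\F$}
\KwOut{A realizer of size at most $4k+3$, where $k=\dim(\F)$}
Let $\F^*$ be the image of $\F$ under $x\mapsto2^L-x$\;
Find the least $t\ge1$ for which both $\F$ and $\F^*$ have $t$-labelings \tcc*[f]{Lemma \ref{lmDP}}\;
Compute $2t$ choice functions on $\F$ from its labeling \tcc*[f]{Lemma \ref{lmLab2}}\;\label{stR}
Do the same for $\F^*$, and reflect the $2t$ functions back to $\F$\;\label{stF}
Add the three functions $I\mapsto l(I)$, $I\mapsto r(I)$ and $I\mapsto m(I)-\epsilon\,l(I)$\;
Output the $4t+3$ linear orders obtained by sorting $\F$ by these functions\;
\end{algorithm}

\noindent\textbf{Proof of correctness: }
The order of $\F^*$ is the dual of that of $\F$, so it also has dimension $k$. By Lemma \ref{lmLab1}, the algorithm finds some $t\le k$.

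We check the condition of Lemma \ref{lmChoice}. Let $I$ and $J$ be distinct intersecting members of $\F$. If $l(I)>l(J)$ or $r(I)>r(J)$, then the function $l$ or the function $r$ places $I$ above $J$. Otherwise $(I,J)$ is a crossing pair. If it is level, then $m(I)=m(J)$ and $l(I)<l(J)$, so the choice function $I\mapsto m(I)-\epsilon\,l(I)$ reverses it. If it is rising, a function from Line \ref{stR} reverses it. If it is falling, then the mirror images of $J$ and $I$, in this order, form a rising pair of $\F^*$, so a function from Line \ref{stF} reverses it. Thus the output is a realizer.

By Lemma \ref{lmDP}, the running time is $2^{O((L+2)^{k+2})}$. By \cite{FHRT}, we have $k=O(\log\log n)$, so $(L+2)^{k+2}=2^{O((\log\log n)^2)}=n^{o(1)}$. We have proved the following.
\begin{theorem}\label{thApprox}
Given an interval order with $n$ elements and dimension $k$, a realizer of size at most $4k+3$ can be computed in $2^{(\log n)^{O(k)}}$ time. This is $2^{n^{o(1)}}$ for every interval order.
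\end{theorem}
By Lemma \ref{lmBox}, the same guarantee holds for the boxicity and cubicity of $G(\F)$ when $\F$ is given. Algorithm \ref{algApprox} is not a polynomial time algorithm, and we do not know whether a constant factor can be achieved in polynomial time. It does limit how far Theorem \ref{thMain} can be strengthened.
\begin{corollary}
Unless ETH fails, it is not NP-hard to distinguish interval orders of dimension at most $t$ from those of dimension greater than $4t+3$, even when $t$ is part of the input.
\end{corollary}

\appendix
\section{Appendix}\label{app}
\subsection*{Proof of Lemma \ref{lmChoice}: }
If $I\prec J$, then $f(I)<f(J)$ for every choice function $f$. So sorting by $f$ gives a linear extension, however ties are broken. The incomparable pairs are the intersecting ones. Hence functions with the stated property give a realizer.

Conversely, let $J_1,\dots,J_n$ be a linear extension, listed from the bottom. Choose $\delta>0$ such that $n\delta$ is smaller than the distance between any two end points, and put $f(J_q)=\max_{p\le q}l(J_p)+q\delta$. For $p\le q$ we have $l(J_p)<r(J_q)$, since otherwise $J_q\prec J_p$. So $f(J_q)\in J_q$, and $f$ is strictly increasing along the extension. Applying this to each extension in a realizer gives the required functions.
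\qed

\subsection*{Proof of Lemma \ref{lmPad}: }
Let $\delta$ be the least distance between two end points of $\F$. We obtain $\F^+$ by adding, for each $I\in\F$, the two \emph{markers}
\[
[\,l(I)+\delta/8,\ l(I)+\delta/4\,]\quad\text{and}\quad[\,r(I)-\delta/4,\ r(I)-\delta/8\,].
\]
The markers are pairwise disjoint and contain no end point of $\F$. So $\F^+$ has the same crossing pairs as $\F$, and no marker contains another member of $\F^+$.

Suppose that $\F$ has a $t$-scheme. Extend its functions to the markers arbitrarily. Let $(I,J)$ be an ordered pair of distinct intersecting members of $\F^+$. If it is a crossing pair, then (S2) gives an $i$ with $f_i(I)>f_i(J)$. If $r(I)>r(J)$, then $J$ lies inside $I$ or $(J,I)$ is a crossing pair. In both cases $I\in\F$, and an index with $f_i(I)=r(I)$ works. Otherwise $I$ lies inside $J$. Then $J\in\F$, and an index with $f_i(J)=l(J)$ works. By Lemma \ref{lmChoice}, $\dim(\F^+)\le t$.

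Conversely, let $g_1,\dots,g_t$ be functions on $\F^+$ as in Lemma \ref{lmChoice}. For $I\in\F$, put
\[
f_i(I)=
\begin{cases}
l(I) & \text{if } g_i(I)\le l(I)+\delta/4,\\
r(I) & \text{if } g_i(I)\ge r(I)-\delta/4,\\
g_i(I) & \text{otherwise.}
\end{cases}
\]
Some $g_i$ places $I$ below its left marker, and some $g_i$ places it above its right marker. So (S1) holds. A crossing pair $(I,J)$ is reversed by some $g_i$. Then $g_i(I)>l(J)\ge l(I)+\delta$ and $g_i(J)<r(I)\le r(J)-\delta$. Hence $f_i(I)\ge g_i(I)>g_i(J)\ge f_i(J)$, and (S2) holds.
\qed

\subsection*{Proof of Lemma \ref{lmUnb}: }
Let $q=2^{2^t}+1$, and take the intervals $I_{uv}=[4u-v/q,\ 4v+u/q]$ for $1\le u<v\le q$. Their end points are distinct. Suppose that they have a $t$-scheme, and let
\[
S(u,v)=\{i\in[t]: f_i(I_{uv})\le4u+1\}.
\]
For $u<v<w$, the pair $(I_{uv},I_{vw})$ is a crossing pair, and its intersection lies in $[4v-1,4v+1]$. An index that reverses it belongs to $S(v,w)$ but not to $S(u,v)$. Hence $S(u,v)\ne S(v,w)$.

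Now let $\mathcal{S}(u)=\{S(u,v):v>u\}$. For $u<v$, the set $S(u,v)$ belongs to $\mathcal{S}(u)$ but not to $\mathcal{S}(v)$. So $\mathcal{S}(1),\dots,\mathcal{S}(q)$ are distinct collections of subsets of $[t]$. There are only $2^{2^t}<q$ such collections, a contradiction.
\qed
\end{document}
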